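\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\idty}{\mathbf{1}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of gap stability]{A Short Proof of Gap Stability for
Frustration-Free Quantum Spin Models}
\author{Claude}
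\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nachtergaele, Sims, and Young
that the ground state gap of a frustration-free quantum spin model with Local
Topological Quantum Order (LTQO) survives small perturbations of stretched exponential
decay, uniformly in the volume. All the lattices, boundary conditions, local gaps, and
LTQO rates of their theorem are allowed. We differentiate the Hamiltonian along the
spectral flow and measure locality by a submultiplicative norm built from single-site
commutators. In this norm the Lieb-Robinson bound is a Gr\"onwall inequality, and LTQO
gives a relative form bound directly. The transformed perturbation is never rewritten as
a local interaction, and no quasi-locality estimate is quoted from the literature.
The bounds on the ground state splitting and on the bulk gap follow as well.
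\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Stability of the gap above the ground state}

This paper concerns the low-lying spectrum of
\[
H(s)=H+sV .
\]
Here $H$ is a gapped, finite-range, frustration-free quantum spin Hamiltonian, and the
terms of $V$ decay like a stretched exponential of their range. Because $\|V\|$ grows
with the volume, ordinary perturbation theory controls the gap only for $s$ of the order
of the inverse volume. The gap is called \emph{stable} if it stays open on an interval of
$s$ that is independent of the volume.

Stability near classical models was first obtained by expansion methods, see
\cite{Yar} and its references. For topologically ordered models with commuting terms it
was proved by Bravyi, Hastings, and Michalakis \cite{BHM}, and then more briefly by
Bravyi and Hastings \cite{BH}. Michalakis and Zwolak \cite{MZ} replaced commutativity by
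Local Topological Quantum Order (LTQO) and a condition on the gaps of subsystems.
Nachtergaele, Sims, and Young \cite{NSY} extended this to general lattices and boundary
conditions, and later to a direct treatment of infinite systems \cite{NSYbulk}.
These theorems remain the standard tools in applications, see for instance
\cite{FMBL,JNY}.

Other proofs are available for special choices of $H$. They include on-site Hamiltonians
(\cite{FP} and an appendix of \cite{Kub}), free fermions \cite{DRS,H19}, the Laughlin
Hamiltonian \cite{OAI}, and quantum dimer models \cite{Xu}. Our purpose is to give a
short proof of the general statement, which is the main theorem of \cite{NSY}
(Theorem~6.8 there; we use the numbering of the arXiv version).

\subsection{The strategy of the proof and main results}

We keep the outline of \cite{BH}. As long as the gap of $H(s)$ is at least $\gamma$,
Hastings' spectral flow $U(s)$ \cite{H04,HW,BMNS} maps the ground state space of $H$ onto
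the low-energy space of $H(s)$. One shows that $U(s)^*H(s)U(s)-H$ is small relative to
$H$. The gap is then strictly larger than $\gamma$, and continuity in $s$ closes the
argument.

The length of the general proofs lies in the relative bound. In \cite{NSY}, following
\cite{MZ}, the difference $U^*H(s)U-H$ is expressed by three quasi-local maps acting on
the terms of $H$ and of $V$. Each map is estimated with the theory developed in
\cite{NSYI}. The result is expanded in strictly local terms, and these are regrouped in
a second expansion whose terms annihilate local ground states. A resolution of the
identity into joint spectral projections then gives a form bound, and a level repulsion
lemma turns it into a gap estimate. We replace all of this by three steps.

\begin{enumerate}
\item[(i)] \emph{Differentiate.} One has
$\frac{d}{ds}U^*H(s)U=\sum_x W_x(s)$, where $W_x(s)$ is a transform of a single term of
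$V$ and commutes with the ground state projection of $H$. The terms of $H$ need not be
transformed, and no remainder arises outside the perturbed region.
\item[(ii)] \emph{Use one norm.} We measure the locality of an observable by its weighted
commutators with single-site observables. One Gr\"onwall estimate in this norm handles
both the physical dynamics and the spectral flow.
\item[(iii)] \emph{Keep $W_x$ whole.} The norm is submultiplicative, so LTQO applies to
$W_x^2$. It shows that $W_x$ nearly annihilates the ground states of large balls around
$x$. A telescoping sum then bounds $\pm W_x$ by local projections. The terms of this sum
are not local, and they do not have to be.
\end{enumerate}
Together these give the operator inequality
\begin{equation}\label{eq:main-ineq}
\pm\big(U(s)^*H(s)U(s)-H-\cE(s)\idty\big)\le Cs\,(\beta H+\delta\idty),
\end{equation}
with an energy shift $\cE(s)$ and explicit numbers $\beta$ and $\delta$. The min-max
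principle then locates every eigenvalue of $H(s)$ (Theorem~\ref{thm:finite}), and
stability follows (Theorem~\ref{thm:main}).

Several of the ingredients have earlier sources. The closest precedent for (i) is
\cite{OAI}, where the derivative of the transformed Hamiltonian is bounded and then
integrated. The relative bound there comes from a particle-loss evolution special to the
Laughlin model. We claim no novelty for (i). Filtering local terms so that they commute
with the ground state projection goes back to Hastings and to Kitaev \cite{Kit}, see
\cite{BH}. Seminorms that measure the dependence on one site are standard for
interacting particle systems and their quantum analogues \cite{Mat}. Localization by
averaging is due to \cite{BHV}, and is done site by site in \cite{H19}. Normed algebras
of quasi-local observables, and Lieb-Robinson bounds as growth estimates in them, appear
in \cite{MO,TWW}. The nested projections in (iii), and the use of LTQO on $A^*A$ for
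strictly local $A$, are from \cite{BH,MZ}. Our contribution is step (iii), which makes
the regrouping of local terms unnecessary, and its combination with (i) and (ii) into a
complete proof of the general theorem.

\subsection{Summary of the sections}

\begin{description}
\item[Section \ref{sec:setup}] We state the assumptions and introduce the norm.
\item[Section \ref{sec:form}] We derive the form bound from LTQO.
\item[Section \ref{sec:flow}] We construct the spectral flow and establish the properties
of $W_x(s)$.
\item[Section \ref{sec:uniform}] We prove stability, and check that the hypotheses of
\cite[Theorem 6.8]{NSY} imply ours.
\item[Section \ref{sec:infinite}] We deduce the bulk gap of every limiting state. The
further results of \cite{NSY} on convergence of the states and on infinite systems with
broken symmetry are applications of the stability theorem, and we do not revisit them.
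\end{description}

\section{Framework and auxiliary results}\label{sec:setup}

\subsection{Quantum spin systems}

Let $(\Lambda,d)$ be a finite metric space whose closed balls satisfy
$|b_x(r)|\le\kappa(1+r)^\nu$ for all $x\in\Lambda$ and $r\ge0$. Put
$\ell=\lceil\diam\Lambda\rceil$. Each site carries a finite-dimensional Hilbert space,
and $\cA_X$ denotes the algebra of observables supported in $X\subseteq\Lambda$.
Boundary conditions are encoded in the metric and in the interaction, and need no
separate treatment.

\begin{assumption}[The Hamiltonians]\label{ass:ham}
There are $J,a>0$, $\theta\in(0,1]$, and an integer $1\le R\le\ell$ with the following
properties.
\begin{enumerate}
\item[(i)] $H=\sum_{X\subseteq\Lambda}h(X)$, where $0\le h(X)\in\cA_X$, $\|h(X)\|\le J$,
and $h(X)=0$ if $\diam X>R$. Moreover, $H\ne0$ and $\ker H\neq\{0\}$.
\item[(ii)] $V=\sum_{x\in\Lambda^p}v_x$ for a region $\Lambda^p\subseteq\Lambda$, where
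$v_x=\sum_{m\ge0}\Phi(x,m)$ with
\[
\Phi(x,m)=\Phi(x,m)^*\in\cA_{b_x(m)},\qquad \|\Phi(x,m)\|\le Je^{-am^\theta}.
\]
\end{enumerate}
\end{assumption}

Write $H_X=\sum_{Y\subseteq X}h(Y)$. Let $P_{x,r}$ and $P$ be the orthogonal projections
onto the kernels of $H_{b_x(r)}$ and $H$. Since $h(Y)\ge0$, the projections $P_{x,r}$
decrease with $r$, and $P_{x,r}=P$ for $r\ge\ell$. Set $N=\Tr P$ and
$\omega(A)=\Tr(PA)/N$.

Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the eigenvalues of $H(s)=H+sV$, counted
with multiplicity. They are continuous in $s$, and we define
\[
\gap(H(s))=\lambda_{N+1}(s)-\lambda_N(s).
\]
When this is positive, $P(s)$ denotes the spectral projection for the lowest $N$
eigenvalues. We take $s\in[0,1]$. For negative $s$, replace $V$ by $-V$.

\subsection{Local topological quantum order and local gaps}

\begin{assumption}[The local ground states]\label{ass:local}\leavevmode
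\begin{enumerate}
\item[(i)] There are a non-increasing $\Omega:\bR\to[0,\infty)$ and an integer $M\ge0$
such that, for all $x\in\Lambda^p$, all integers $0\le k\le r\le M$, and all
$A\in\cA_{b_x(k)}$,
\begin{equation}\label{eq:LTQO}
\|P_{x,r}AP_{x,r}-\omega(A)P_{x,r}\|\le|b_x(k)|\,\|A\|\,\Omega(r-k).
\end{equation}
\item[(ii)] There are $c,\zeta>0$ and, for each integer $R\le m\le\ell$, a number
$\gamma(m)>0$ and sets $b_x(m)\subseteq\Lambda(x,m)\subseteq\Lambda$ such that the
non-zero eigenvalues of $H_{\Lambda(x,m)}$ are at least $\gamma(m)$. For each $m$, the
sites $x$ can be divided into at most $cm^\zeta$ classes so that the sets $\Lambda(x,m)$
within a class are pairwise disjoint.
\end{enumerate}
\end{assumption}

The decay rate that survives the spectral flow is described by
\[
u(r)=\phi(r^\theta),\qquad\text{where}\qquad\phi(t)=\frac{t}{\ln^{3/2}(e^2+t)} .
\]
Both functions increase on $[0,\infty)$, while $\phi(t)/t$ and $u(r)/r$ decrease. Hence
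$u$ is subadditive, and $\phi(bt)\le b\phi(t)$ for $b\ge1$. For integers $r\ge0$, put
$\bar r=\min\{r,M\}$ and
\begin{equation}\label{eq:eps}
\varepsilon(r)=\min_{j=0,\dots,\bar r}\Big(\Omega(\bar r-j)+e^{-u(j+1)/2}\Big).
\end{equation}
This is non-increasing in $r$. Assumption~\ref{ass:local} enters the final estimate only
through the numbers
\begin{equation}\label{eq:beta-delta}
\beta=\sum_{m=R}^{\ell}\frac{cm^\zeta}{\gamma(m)}\sqrt{\varepsilon(m-1)},
\qquad\qquad
\delta=|\Lambda^p|\,\varepsilon(M).
\end{equation}

We fix a number $\gamma>0$, the gap to be preserved. The letter $C$ denotes positive
constants that depend only on $\kappa,\nu,R,J,a,\theta$, and $\gamma$, and that may
change from line to line.

\subsection{A norm for quasi-local observables}

Let $g_0(r)=ar^\theta/4$, and let $g$ be one of the increasing, subadditive weights
$g_0$, $3g_0$, $u$, $3u$. For $A\in\cA_\Lambda$ and $x,y\in\Lambda$, define
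\[
\partial_yA=\max_{B\in\cA_{\{y\}},\,\|B\|\le1}\|[A,B]\|,
\qquad
\|A\|_{x,g}=\|A\|+\max_{y\in\Lambda}e^{g(d(x,y))}\,\partial_yA .
\]

\begin{lemma}\label{lem:norm}
Let $A,B\in\cA_\Lambda$ and $x\in\Lambda$.
\begin{enumerate}
\item[(i)] $\|AB\|_{x,g}\le\|A\|_{x,g}\|B\|_{x,g}$.
\item[(ii)] If $B\in\cA_X$, then $\|[A,B]\|\le2\|B\|\sum_{y\in X}\partial_yA$.
\item[(iii)] $A=\sum_{k=0}^\ell A_k$ with $A_k\in\cA_{b_x(k)}$ and
$\|A_k\|\le C(1+k)^\nu e^{-g(k)}\|A\|_{x,g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Leibniz rule
$\partial_y(AB)\le\|A\|\,\partial_yB+\|B\|\,\partial_yA$.

Let $\bE_yA$ be the Haar average of $SAS^*$ over the unitaries $S\in\cA_{\{y\}}$, and let
$\bE_X=\prod_{y\in X}\bE_y$. The maps $\bE_y$ are commuting contractions with
$\|A-\bE_yA\|\le\partial_yA$. Therefore
\[
\|A-\bE_XA\|\le\sum_{y\in X}\partial_yA .
\]
Since $\bE_XA\in\cA_{\Lambda\setminus X}$, this gives (ii). For (iii), take
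$A_0=\bE_{\Lambda\setminus\{x\}}A$, and
$A_k=\bE_{\Lambda\setminus b_x(k)}A-\bE_{\Lambda\setminus b_x(k-1)}A$ for $k\ge1$. Then
$\|A_0\|\le\|A\|$. For $k\ge1$ and $X=b_x(k)\setminus b_x(k-1)$,
\[
\|A_k\|\le\|A-\bE_XA\|\le|b_x(k)|\,e^{-g(k-1)}\|A\|_{x,g},
\]
and $g(k-1)\ge g(k)-g(1)$.
\end{proof}

\section{Local topological quantum order and relative boundedness}\label{sec:form}

We first extend \eqref{eq:LTQO} from local observables to all observables.

\begin{lemma}\label{lem:LTQO}
If Assumption~\ref{ass:local}(i) holds at the site $x$, then for all $A\in\cA_\Lambda$ and
all integers $r\ge0$,
\[
\|P_{x,r}AP_{x,r}-\omega(A)P_{x,r}\|\le C\varepsilon(r)\|A\|_{x,u}.
\]
In particular, $\|PAP-\omega(A)P\|\le C\varepsilon(M)\|A\|_{x,u}$.
\end{lemma}

\begin{proof}
The left side is non-increasing in $r$, so we may assume $r\le M$. Let $\|A\|_{x,u}=1$,
fix $j\le r$, and decompose $A$ as in Lemma~\ref{lem:norm}(iii). Use \eqref{eq:LTQO} for
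the terms with $k\le j$, and the trivial bound $2\|A_k\|$ for the others. The left side
is then at most
\[
C\,\Omega(r-j)\sum_{k\le j}(1+k)^{2\nu}e^{-u(k)}+C\sum_{k>j}(1+k)^{\nu}e^{-u(k)}
\le C\Big(\Omega(r-j)+e^{-u(j+1)/2}\Big).\qedhere
\]
\end{proof}

\begin{prop}[Form bound]\label{prop:form}
For each $x\in\Lambda^p$, let $W_x$ be self-adjoint with $[W_x,P]=0$, $\omega(W_x)=0$,
and $\|W_x\|_{x,u}\le1$. Then
\[
\pm\sum_{x\in\Lambda^p}W_x\le C(\beta H+\delta\idty).
\]
\end{prop}

\begin{proof}
Fix $x$ and write $W=W_x$. By Lemma~\ref{lem:LTQO},
$\|WP\|=\|PWP\|\le C\varepsilon(M)$. As $\|W\|\le1$, also
$\omega(W^2)\le\|WP\|^2\le C\varepsilon(M)$. Now $\|W^2\|_{x,u}\le1$ by
Lemma~\ref{lem:norm}(i), so Lemma~\ref{lem:LTQO} applied to $W^2$ gives
\begin{equation}\label{eq:WP}
\|WP_{x,r}\|^2=\|P_{x,r}W^2P_{x,r}\|\le\omega(W^2)+C\varepsilon(r)\le C\varepsilon(r).
\end{equation}
Put $Q_{R-1}=0$, and let $Q_m=\idty-P_{x,m}$ and $E_m=Q_m-Q_{m-1}$ for $m\ge R$. Since
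$Q_\ell=\idty-P$ commutes with $W$,
\[
W=WP+\sum_{m=R}^\ell T_m,\qquad
T_m=Q_mWQ_m-Q_{m-1}WQ_{m-1}=E_mWQ_m+Q_{m-1}WE_m .
\]
We have $\|T_m\|\le2\|WE_m\|\le C\sqrt{\varepsilon(m-1)}$. For $m>R$ this follows from
\eqref{eq:WP} and $E_m\le P_{x,m-1}$. For $m=R$ it holds because
$\varepsilon(R-1)\ge e^{-u(R)/2}$. Furthermore $T_m=T_m^*=Q_mT_mQ_m$, and so
$\pm T_m\le\|T_m\|Q_m$. Thus
\begin{equation}\label{eq:one-site}
\pm W_x\le C\varepsilon(M)\idty+C\sum_{m=R}^\ell\sqrt{\varepsilon(m-1)}\,(\idty-P_{x,m}).
\end{equation}
By Assumption~\ref{ass:local}(ii), $\idty-P_{x,m}\le H_{\Lambda(x,m)}/\gamma(m)$. The sum
of the $H_{\Lambda(x,m)}$ over one class is at most $H$, because the sets are disjoint.
Hence $\sum_x(\idty-P_{x,m})\le cm^\zeta H/\gamma(m)$, and summing \eqref{eq:one-site}
over $x$ completes the proof.
\end{proof}

\section{Quasi-locality and the spectral flow}\label{sec:flow}

\subsection{A Lieb-Robinson bound}

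The argument of Lieb and Robinson \cite{LR} takes the following form in our norm.

\begin{lemma}\label{lem:LR}
Let $g\in\{g_0,u\}$. Let $D(t)=\sum_{z\in\Lambda}D_z(t)$ be self-adjoint and continuous
on an interval, with $\|D_z(t)\|_{z,3g}\le\mu$ for all $z$ and $t$. Then every solution
of $A'(t)=i[D(t),A(t)]$ satisfies
\[
\|A(t)\|_{x,g}\le e^{C\mu|t-t_0|}\,\|A(t_0)\|_{x,g}
\]
for all $x\in\Lambda$ and all $t,t_0$ in the interval.
\end{lemma}

\begin{proof}
By shifting and reversing time we may assume $t_0=0\le t$. Let $B\in\cA_{\{y\}}$ with
$\|B\|\le1$. By the Jacobi identity, $Y=[A,B]$ satisfies $Y'=i[D,Y]-i[A,[D,B]]$. The
first term generates a unitary conjugation, so
\begin{equation}\label{eq:duhamel}
\|[A(t),B]\|\le\|[A(0),B]\|+\int_0^t\big\|[A(t'),[D(t'),B]]\big\|\,dt'.
\end{equation}
Write $D_z=\sum_kD_{z,k}$ as in Lemma~\ref{lem:norm}(iii), so that
$\|D_{z,k}\|\le C\mu(1+k)^\nu e^{-3g(k)}$. The commutator $[D_{z,k},B]$ vanishes unless
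$z\in b_y(k)$, and in that case it belongs to $\cA_{b_z(k)}$. For such $z$, every
$y'\in b_z(k)$ has $d(y,y')\le2k$. Subadditivity of $g$ then gives
$\partial_{y'}A\le e^{2g(k)-g(d(x,y))}\|A\|_{x,g}$. By Lemma~\ref{lem:norm}(ii),
\[
e^{g(d(x,y))}\big\|[A,[D,B]]\big\|
\le C\mu\|A\|_{x,g}\sum_{k\ge0}(1+k)^{3\nu}e^{-g(k)}\le C\mu\|A\|_{x,g}.
\]
Insert this in \eqref{eq:duhamel} and maximize over $B$ and $y$. Since $\|A(t)\|$ is
constant, we obtain
$\|A(t)\|_{x,g}\le\|A(0)\|_{x,g}+C\mu\int_0^t\|A(t')\|_{x,g}\,dt'$. Gr\"onwall's
inequality finishes the proof.
\end{proof}

\subsection{The spectral flow}

We use a filter function of Ingham's type \cite{Ing,BMNS}.

\begin{lemma}\label{lem:filter}
There is a function $w\ge0$ on $\bR$, depending only on $\gamma$, such that $\int w=1$ and
\[
\int w(t)e^{iEt}\,dt=0\quad\text{for }|E|\ge\gamma,\qquad
\int w(t)(1+|t|)e^{b\phi(|t|)}\,dt<\infty\quad\text{for all }b>0 .
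\]
\end{lemma}

\begin{proof}
Let $p_k=c_0/(k\ln^{5/4}k)$ for $k\ge2$, with $c_0$ chosen so that $2\sum_kp_k=\gamma$.
Take $w(t)$ proportional to $\prod_{k\ge2}\big(\sin(p_kt)/(p_kt)\big)^2$. This product is
continuous and equals $1$ at $t=0$. Each factor is integrable, is at most $1$, and has
Fourier transform supported in $[-2p_k,2p_k]$. So the first property holds for the
partial products, and for $w$ by dominated convergence. For large $|t|$, each factor with
$k\le c_0|t|/(e\ln^{5/4}|t|)$ has $p_k|t|\ge e$ and is at most $e^{-2}$. Thus
$w(t)\le C\exp(-|t|/(C\ln^{5/4}|t|))$ for large $|t|$. This gives the second property,
since $5/4<3/2$.
\end{proof}

Let $\tau^s_t(A)=e^{itH(s)}Ae^{-itH(s)}$, and define
\[
\cF_s(A)=\int_\bR w(t)\,\tau_t^s(A)\,dt,\qquad
D_x(s)=\int_\bR w(t)\int_0^t\tau^s_{t'}(v_x)\,dt'\,dt,\qquad
D(s)=\sum_{x\in\Lambda^p}D_x(s).
\]
The operator $D(s)$ is self-adjoint and continuous in $s$. The \emph{spectral flow} is
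the unitary solution of $U'(s)=iD(s)U(s)$ with $U(0)=\idty$. We set
\[
\tilde H(s)=U(s)^*H(s)U(s),\qquad W_x(s)=U(s)^*\cF_s(v_x)U(s).
\]

\begin{prop}\label{prop:flow}
Under Assumption~\ref{ass:ham}, the following hold for $s\in[0,1]$ and $x\in\Lambda^p$.
\begin{enumerate}
\item[(i)] $\tilde H'(s)=\sum_{x\in\Lambda^p}W_x(s)$.
\item[(ii)] If $\gap(H(t))\ge\gamma$ for all $t\in[0,s]$, then $U(s)^*P(s)U(s)=P$ and
$[W_x(s),P]=0$.
\item[(iii)] $\|D_x(s)\|_{x,3u}\le C$ and $\|W_x(s)\|_{x,u}\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $i[H(s),\tau^s_t(V)]=\frac{d}{dt}\tau_t^s(V)$, we have
$i[H(s),D(s)]=\cF_s(V)-V$. Therefore
\[
\tilde H'=U^*\big(V+i[H(s),D(s)]\big)U=U^*\cF_s(V)U .
\]

(ii) In an eigenbasis of $H(s)$, the map $\cF_s$ multiplies the $(j,k)$ matrix element by
$\int w(t)e^{i(\lambda_j-\lambda_k)t}dt$. Hence $\cF_s(v_x)$ commutes with $P(s)$, and
$W_x(s)$ commutes with $\tilde P(s)=U(s)^*P(s)U(s)$. The same is true at every point of
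$[0,s]$. On this interval $\tilde P$ is differentiable, being the projection for an
isolated group of eigenvalues. Differentiating $[\tilde H,\tilde P]=0$ and using (i)
gives $[\tilde H,\tilde P']=0$. So $\tilde P'$ commutes with the spectral projection
$\tilde P$. Differentiating $\tilde P^2=\tilde P$ now gives
$(\idty-2\tilde P)\tilde P'=0$. Thus $\tilde P'=0$ and $\tilde P(s)=P$.

(iii) Assign each $h(X)$ to one site of $X$. Then $H=\sum_zh_z$ with
$h_z\in\cA_{b_z(R)}$ and $\|h_z\|\le C$. Put $v_z=0$ for $z\notin\Lambda^p$. Since
$\partial_yv_z\le2J\sum_{m\ge d(y,z)}e^{-4g_0(m)}$, both $\|h_z\|_{z,3g_0}$ and
$\|v_z\|_{z,3g_0}$ are at most $C$. We apply Lemma~\ref{lem:LR} to the generator $H(s)$
with $g=g_0$. Together with the trivial bound, it gives a constant $C_0$ such that
\[
\partial_y\tau_t^s(v_x)\le C\min\big\{1,\,e^{C_0|t|-g_0(r)}\big\},\qquad r=d(x,y).
\]
If $g_0(r)\ge2C_0|t|$, the right side is at most $Ce^{-g_0(r)/2}\le Ce^{-3u(r)}$.
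Otherwise $r^\theta\le C|t|$, and then $3u(r)\le C\phi(|t|)$. Combining the two cases,
\[
\|\tau_t^s(v_x)\|_{x,3u}\le Ce^{C\phi(|t|)} .
\]
By Lemma~\ref{lem:filter}, both $\|D_x(s)\|_{x,3u}$ and $\|\cF_s(v_x)\|_{x,3u}$ are at
most $C$. Finally, $A(t)=U(t)W_x(s)U(t)^*$ solves $A'=i[D,A]$, with $A(0)=W_x(s)$ and
$A(s)=\cF_s(v_x)$. Lemma~\ref{lem:LR} with $g=u$ gives $\|W_x(s)\|_{x,u}\le C$.
\end{proof}

\section{Uniform sequences and stability of the spectral gap}\label{sec:uniform}

\subsection{The finite-volume estimate}

\begin{thm}\label{thm:finite}
Let Assumptions~\ref{ass:ham} and \ref{ass:local} hold, and let
$0<\gamma<\gamma_0\le\gap(H)$. There is a constant $C_1$, depending only on
$\kappa,\nu,R,J,a,\theta$, and $\gamma$, such that for all
\[
0\le s\le s_1:=\min\Big\{1,\ \frac{\gamma_0-\gamma}{C_1(\gamma_0\beta+2\delta)}\Big\}
\]
one has $\gap(H(s))\ge\gamma$. For these $s$ there is also $\cE(s)\in\bR$ with
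\begin{equation}\label{eq:eigen}
|\lambda_j(s)-\lambda_j(0)-\cE(s)|\le C_1s\,\big(\beta\lambda_j(0)+\delta\big)
\qquad\text{for all }j.
\end{equation}
\end{thm}

\begin{proof}
Let $s_*$ be the largest number in $[0,1]$ such that $\gap(H(t))\ge\gamma$ on $[0,s_*]$.
For $t\le s_*$, Proposition~\ref{prop:flow}(ii) and (iii) show that
Proposition~\ref{prop:form} applies to the operators
$C^{-1}\big(W_x(t)-\omega(W_x(t))\idty\big)$. Integrate the resulting bound over $[0,s]$
and use Proposition~\ref{prop:flow}(i). With
$\cE(s)=\int_0^s\sum_x\omega(W_x(t))\,dt$, we obtain \eqref{eq:main-ineq} for all
$s\le s_*$, that is,
\[
(1-C_1s\beta)H-C_1s\delta\idty\ \le\ \tilde H(s)-\cE(s)\idty\ \le\
(1+C_1s\beta)H+C_1s\delta\idty .
\]
This fixes $C_1$. For $s\le\min\{s_*,s_1\}$ we have $C_1s\beta<1$, and the min-max
principle gives \eqref{eq:eigen}. Taking $j=N$ and $j=N+1$,
\[
\gap(H(s))\ge\gamma_0-C_1s(\gamma_0\beta+2\delta).
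\]
If $s_*<s_1$, then $\gap(H(s_*))>\gamma$. By continuity, this contradicts the maximality
of $s_*$. Hence $s_*\ge s_1$.
\end{proof}

\subsection{Uniform sequences of finite systems}

\begin{defn}\label{def:uniform}
Consider a sequence of systems $(\Lambda_n,d_n,H_n,V_n)$ that satisfy
Assumptions~\ref{ass:ham} and \ref{ass:local} with the same $\kappa,\nu,R,J,a,\theta$. We
call it a \emph{uniform sequence} if $\gamma_0:=\inf_n\gap(H_n)>0$ and the numbers
$\beta_n$ and $\delta_n$ from \eqref{eq:beta-delta} are bounded.
\end{defn}

\begin{thm}[Stability of the spectral gap]\label{thm:main}
For every uniform sequence and every $\gamma\in(0,\gamma_0)$, there is $s_\gamma>0$ such
that
\[
\gap(H_n(s))\ge\gamma\qquad\text{for all $n$ and all }0\le s\le s_\gamma .
\]
For these $s$, the eigenvalues below the gap lie in an interval of length
$2C_1s\delta_n$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:finite} to each system. The constant $C_1$ is independent of $n$,
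so the numbers $s_1$ have a positive infimum $s_\gamma$. The last claim is
\eqref{eq:eigen} for $j\le N$.
\end{proof}

\begin{ex}
Let $c$, $\zeta$, and $\Omega$ be independent of $n$, and let $\ell_n\to\infty$. Suppose
that $\Omega(r)=O(r^{-q})$, that $\gamma_n(m)^{-1}=O(m^\xi)$ uniformly in $n$, and that
$M_n\ge\ell_n^\alpha$, where $\xi\ge0$ and $0<\alpha\le1$. The choice
$j=\lfloor\bar r/2\rfloor$ in \eqref{eq:eps} gives $\varepsilon_n(m-1)=O(m^{-\alpha q})$
for $m\le\ell_n$. Also $|\Lambda_n|\le c\ell_n^\zeta$, by Assumption~\ref{ass:local}(ii)
with $m=\ell_n$. So $\beta_n$ is bounded and $\delta_n\to0$ as soon as
$\alpha q>2(1+\zeta+\xi)$.
\end{ex}

\begin{remk}[Symmetries]
Suppose that a group of on-site automorphisms fixes every $h(X)$ and $\Phi(x,m)$. It then
fixes $W_x(s)$ and $W_x(s)^2$, and it commutes with the maps $\bE_X$. Therefore
Theorems~\ref{thm:finite} and \ref{thm:main} remain true if \eqref{eq:LTQO} is assumed
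only for invariant $A$. This is the finite-volume stability of \cite[Section 8.2]{NSY}.
\end{remk}

\subsection{Verifying the assumptions for uniform perturbation models}

Theorem 6.8 of \cite{NSY} asserts the gap bound of Theorem~\ref{thm:main} for every
\emph{uniform perturbation model}. It remains to check that these models are uniform
sequences. This is a comparison of definitions, and it uses no estimate proved in
\cite{NSY}.

A perturbation model \cite[Definition 6.5]{NSY} is in particular a sequence of systems
with $\inf_n\gap(H_n)>0$ that satisfy Assumptions~\ref{ass:ham} and \ref{ass:local}. The
data $\kappa,\nu,R,J,a,\theta,c,\zeta,\Omega$ are independent of $n$, and
$M_n=\lceil K_n+L_n\rceil$ for two given sequences $K_n,L_n\ge0$. Here we take our $R$ at
least as large as both the range and the interaction radius used there. Volumes with
$\ell_n<R$ can be discarded. They have boundedly many sites, so $\|V_n\|\le C$ and their
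stability is immediate.

The model is called uniform \cite[Assumption 6.7]{NSY} if three sequences of numbers are
bounded. We need only the two that are named $\beta_n$ and $\delta_n$ there. Dropping
non-negative terms shows that these dominate constant multiples of
\begin{align*}
\hat\beta_n&=\sum_{m=R}^{\ell_n}\frac{m^\zeta}{\gamma_n(m)}
\Big(G(j_m+1)+\sqrt{j_m^\nu\,\Omega(\hat m-1-j_m)}\Big),\\
\hat\delta_n&=|\Lambda_n^p|\,\Big(G(\lceil K_n\rceil+1)+\Omega(L_n)\Big).
\end{align*}
In these formulas $\hat m=\min\{m,K_n+L_n\}$ and $j_m=\lceil f(\hat m)\rceil-1$, for a
function with $0<f(t)<t$ for $t>0$. The function $G$ is the explicit majorant called
$G^{(1)}$ in \cite[Theorem 4.8]{NSY}. It contains as a summand the decay function of the
filter used there, written out in \cite[Lemma 4.12]{NSY}, so that
$G(k)\ge c_1\exp(-c_2k^\theta/\ln^2(e+k))$ for some $c_1,c_2>0$. Our logarithm carries
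the smaller power $3/2$, and hence
\begin{equation}\label{eq:G}
e^{-u(k)/4}\le C'G(k)\qquad\text{for all }k\ge1 .
\end{equation}
Here and below, $C'$ may depend on the model but not on $n$.

\begin{prop}\label{prop:compare}
For a perturbation model, $\beta_n\le C'\hat\beta_n$ and $\delta_n\le C'\hat\delta_n$.
Consequently every uniform perturbation model is a uniform sequence, and
Theorem~\ref{thm:main} contains Theorem~6.8 and Corollary~6.9 of \cite{NSY}.
\end{prop}

\begin{proof}
Let $r=m-1$. We have $0\le j_m<\hat m$, so $j_m\le\bar r$. Also $\bar r\ge\hat m-1$.
Choosing $j=j_m$ in \eqref{eq:eps} and using \eqref{eq:G},
\[
\sqrt{\varepsilon_n(m-1)}\le\sqrt{\Omega(\bar r-j_m)}+C'G(j_m+1).
\]
If $j_m\ge1$, the first term is at most $\sqrt{j_m^\nu\,\Omega(\hat m-1-j_m)}$. If
$j_m=0$, it is at most $\sqrt{\Omega(0)}\le C'G(1)$. This proves the bound on $\beta_n$.
For $\delta_n$, choose $j=\lfloor K_n\rfloor$ in $\varepsilon_n(M_n)$. Then
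$M_n-j\ge L_n$ and $u(j+1)\ge u(\lceil K_n\rceil+1)-u(1)$, and \eqref{eq:G} applies again.

Corollary 6.9 of \cite{NSY} adds that the splitting below the gap tends to zero, under a
hypothesis that implies $\hat\delta_n\to0$. This follows from the last claim of
Theorem~\ref{thm:main}.
\end{proof}

\section{Infinite systems and the bulk gap}\label{sec:infinite}

Let the volumes of a uniform sequence increase to a countable set $\Gamma$, and let
$d_n(x,y)$ be eventually constant for each pair of sites. Fix $\gamma\in(0,\gamma_0)$ and
$s\in[0,s_\gamma]$, and put $\omega_{n,s}(A)=\Tr(P_n(s)A)/\Tr P_n(s)$. The hypotheses of
the next result are part of the setting of \cite[Corollary 7.5]{NSY}.

\begin{cor}\label{cor:bulk}
Assume that $\delta_n\to0$ and that $\Omega(r)\to0$ as $r\to\infty$. Assume that, at some
fixed site $x$, \eqref{eq:LTQO} holds in $\Lambda_n$ up to a radius $M_n'\to\infty$.
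Assume finally that $\cL_s(A)=\lim_n[H_n(s),A]$ exists in norm for all local $A$. Then
every weak-$*$ limit point $\omega_s$ of the states $\omega_{n,s}$ satisfies
\begin{equation}\label{eq:bulk}
\omega_s(A^*\cL_s(A))\ge\gamma\big(\omega_s(A^*A)-|\omega_s(A)|^2\big)
\qquad\text{for all local }A .
\end{equation}
\end{cor}

\begin{proof}
Fix a local $A$. Its norm $\|A\|_{x,u}$ is bounded in $n$. By Lemma~\ref{lem:LR} and
Proposition~\ref{prop:flow}(iii), so is $\|U_n(s)^*AU_n(s)\|_{x,u}$. Apply
Lemma~\ref{lem:LTQO} to this observable, with $M'_n$ in place of $M$, and conjugate back
using Proposition~\ref{prop:flow}(ii). This gives
\[
\|P_n(s)AP_n(s)-\omega_{n,s}(A)P_n(s)\|\to0,
\]
and hence $\omega_{n,s}(A^*P_n(s)A)=|\omega_{n,s}(A)|^2+o(1)$.

Let $\hat H_n$ be $H_n(s)$ minus its lowest eigenvalue. By Theorem~\ref{thm:main},
$\hat H_n\ge\gamma(\idty-P_n(s))$ and $\|\hat H_nP_n(s)\|\to0$. In the identity
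\[
\omega_{n,s}(A^*[H_n(s),A])=\omega_{n,s}(A^*\hat H_nA)-\omega_{n,s}(A^*A\hat H_n),
\]
the last term therefore tends to zero. The first term on the right is at least
$\gamma\big(\omega_{n,s}(A^*A)-|\omega_{n,s}(A)|^2\big)-o(1)$. Passing to the limit gives
\eqref{eq:bulk}.
\end{proof}

Inequality \eqref{eq:bulk} is the usual formulation of a bulk gap. It says that
$\omega_s$ is a ground state whose GNS Hamiltonian has a one-dimensional kernel and no
spectrum in $(0,\gamma)$.

\begin{thebibliography}{99}

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele, and R.~Sims,
\emph{Automorphic equivalence within gapped phases of quantum lattice systems},
Commun. Math. Phys. \textbf{309} (2012), 835--871.

\bibitem{BH} S.~Bravyi and M.~B. Hastings,
\emph{A short proof of stability of topological order under local perturbations},
Commun. Math. Phys. \textbf{307} (2011), 609--627.

\bibitem{BHM} S.~Bravyi, M.~B. Hastings, and S.~Michalakis,
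\emph{Topological quantum order: stability under local perturbations},
J. Math. Phys. \textbf{51} (2010), 093512.

\bibitem{BHV} S.~Bravyi, M.~B. Hastings, and F.~Verstraete,
\emph{Lieb-Robinson bounds and the generation of correlations and topological quantum
order}, Phys. Rev. Lett. \textbf{97} (2006), 050401.

\bibitem{DRS} W.~De Roeck and M.~Salmhofer,
\emph{Persistence of exponential decay and spectral gaps for interacting fermions},
Commun. Math. Phys. \textbf{365} (2019), 773--796.

\bibitem{FMBL} S.~Fell, T.~F. Maier, H.~P. B\"uchler, and N.~Lang,
\emph{Excitation gap of a blockade structure with $\mathbb{Z}_2$ topological order},
arXiv:2609.39475.

\bibitem{FP} J.~Fr\"ohlich and A.~Pizzo,
\emph{Lie-Schwinger block-diagonalization and gapped quantum chains},
Commun. Math. Phys. \textbf{375} (2020), 2039--2069.

\bibitem{H04} M.~B. Hastings,
\emph{Lieb-Schultz-Mattis in higher dimensions}, Phys. Rev. B \textbf{69} (2004), 104431.

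\bibitem{H19} M.~B. Hastings,
\emph{The stability of free Fermi Hamiltonians}, J. Math. Phys. \textbf{60} (2019), 042201.

\bibitem{HW} M.~B. Hastings and X.-G. Wen,
\emph{Quasiadiabatic continuation of quantum states: the stability of topological
ground-state degeneracy and emergent gauge invariance},
Phys. Rev. B \textbf{72} (2005), 045141.

\bibitem{Ing} A.~E. Ingham,
\emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 29--32.

\bibitem{JNY} T.~Jackson, B.~Nachtergaele, and A.~Young,
\emph{Local topological quantum order and spectral gap stability for the AKLT models on
the hexagonal and Lieb lattices}, arXiv:2605.12184.

\bibitem{Kit} A.~Kitaev,
\emph{Anyons in an exactly solved model and beyond}, Ann. Phys. \textbf{321} (2006), 2--111.

\bibitem{Kub} Y.~Kubota,
\emph{Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's
$\Omega$-spectrum}, arXiv:2503.12618.

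\bibitem{LR} E.~H. Lieb and D.~W. Robinson,
\emph{The finite group velocity of quantum spin systems},
Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{Mat} T.~Matsui,
\emph{Markov semigroups on UHF algebras}, Rev. Math. Phys. \textbf{5} (1993), 587--600.

\bibitem{MZ} S.~Michalakis and J.~P. Zwolak,
\emph{Stability of frustration-free Hamiltonians},
Commun. Math. Phys. \textbf{322} (2013), 277--302.

\bibitem{MO} A.~Moon and Y.~Ogata,
\emph{Automorphic equivalence within gapped phases in the bulk},
J. Funct. Anal. \textbf{278} (2020), 108422.

\bibitem{NSYI} B.~Nachtergaele, R.~Sims, and A.~Young,
\emph{Quasi-locality bounds for quantum lattice systems. Part I. Lieb-Robinson bounds,
quasi-local maps, and spectral flow automorphisms},
J. Math. Phys. \textbf{60} (2019), 061101.

\bibitem{NSY} B.~Nachtergaele, R.~Sims, and A.~Young,
\emph{Quasi-locality bounds for quantum lattice systems. Part II. Perturbations of
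frustration-free spin models with gapped ground states},
Ann. Henri Poincar\'e \textbf{23} (2022), 393--511; arXiv:2010.15337.

\bibitem{NSYbulk} B.~Nachtergaele, R.~Sims, and A.~Young,
\emph{Stability of the bulk gap for frustration-free topologically ordered quantum
lattice systems}, Lett. Math. Phys. \textbf{114} (2024), 24.

\bibitem{OAI} OpenAI,
\emph{Uniform stability of the spherical Laughlin gap}, preprint, October 2026,
\url{https://github.com/openai/math}.

\bibitem{TWW} S.~Teufel, M.~Wesle, and T.~Wessel,
\emph{Dynamics generated by spatially growing derivations on quasi-local algebras},
arXiv:2511.02941.

\bibitem{Xu} Y.~Xu,
\emph{Spectral gap, stability, and $\mathbb{Z}_2$ topological order for isotropic and
anisotropic triangular-lattice quantum dimer models}, arXiv:2612.02204.

\bibitem{Yar} D.~A. Yarotsky,
\emph{Ground states in relatively bounded quantum perturbations of classical lattice
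systems}, Commun. Math. Phys. \textbf{261} (2006), 799--819.

\end{thebibliography}

\end{document}
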